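\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Proposition]{proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\pf}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ab}{\trianglerighteq}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{The Impossibility of Gerrymander-Proof Districts of Fixed Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{mori} shows that no social welfare function is representatively consistent, weakly Paretian, anonymous, and neutral. We show that the impossibility already holds for one fixed electorate and one fixed list of district sizes, even if every district and the legislature use different rules. With two or more districts of at least two voters each, every weakly Paretian and neutral system can be gerrymandered. This holds for ordinal preferences over four or more alternatives and for expected utility preferences over three or more, and both bounds are tight. We also replace the infinite population in Mori's ordinal theorem by three individuals.
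\end{abstract}

\section{Introduction}

A two-stage electoral system can be \emph{gerrymandered} if moving voters between districts can change the final outcome. In practice a mapmaker has limited freedom. The electorate is given, the number of districts is set by law, and districts must have prescribed, usually equal, populations. A constitution may also use one rule inside the districts and another in the legislature. Do these features leave room for a system that cannot be gerrymandered?

We show that they do not, if the system aggregates preferences efficiently and neutrally. Fix any number $d\geq 2$ of districts and any district sizes $k_1,\dots,k_d\geq 2$. However the district rules and the legislative rule are chosen, there is a profile at which two maps with these district sizes give different social preferences.

Our starting point is the impossibility theorem of \citet{mori}, which rests on the \emph{representative consistency} axiom of \citet{chambers2008}. That axiom requires a single rule to be used at both stages and to agree with a direct vote, for every electorate and every partition of it. It therefore excludes manipulation by maps that no legislature could adopt, such as a map that gives one voter a district of her own. We require invariance only across maps with the prescribed sizes, and only for one electorate.

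Mori's ordinal theorem also assumes infinitely many potential voters, because its proof uses Chambers' classification of consistent rules as meets in a semilattice. This classification fails for finite populations. For example, averaging modulo $5$ is unanimous, anonymous, and representatively consistent among three individuals, and it is not a meet. We replace the classification by a linear algebra argument, which shows that consistency for one district size extends to electorates of unbounded size. The resulting rules combine meets with averaging in finite abelian groups, and we show that efficiency and neutrality exclude all of them.

Section \ref{sec.ord} treats ordinal preferences and Section \ref{sec.eu} treats expected utility preferences. Section \ref{sec.ind} shows that each axiom is needed. The appendices contain the proofs.

\textbf{Related Literature.} The closest work is \citet{mori}. We generalize its Theorem 1 and Proposition 1, and prove a version of its Theorem 2 for fixed district sizes. We borrow its reduction to four alternatives, its use of preference reversal, and its use of Harsanyi's theorem. Representative consistency is studied by \citet{chambers2008,chambers2009} and descends from the decomposability of means in \citet{kolmogorov} and \citet{nagumo}.

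\citet{bm} study two-step elections of a single candidate in which each jurisdiction has its own rule. They show that a gerrymander-proof system with unanimous jurisdictional rules lets any one voter overrule the unanimity of the others. We adopt their separation of the rules, but aggregate preferences. Our Proposition \ref{prop.equal} is a lower bound on compilation complexity in the sense of \citet{clmr}.

The last step of our Lemma \ref{lem.roots} adapts the commuting operator proof of the flat extension theorem of \citet{cf}; see \citet{mourrain} and \citet{lm}. Its first two steps supply the rank condition that this technique needs. Lemma \ref{lem.structure} follows the classical theory of commutative semigroups \citep{cp}. \citet{dm} obtain a similar decomposition into semilattices and groups for symmetric operations that are assumed to be associative.

\section{Ordinal Preferences}\label{sec.ord}

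Let $X$ be a finite or infinite set of alternatives, let $\R$ be the set of weak orders on $X$, and let $\sim^*$ denote complete indifference. We display a weak order by listing its indifference classes from the top, so $\pf{w,x\\y\\z}$ means $w\sim x\succ y\succ z$. A \emph{rule} for $j$ voters is a map $\R^j\to\R$.

\begin{definition}
Weak Pareto. If every input strictly prefers $x$ to $y$, then so does the output.
\end{definition}

\begin{definition}
Neutrality. Applying a permutation of $X$ to every input applies the same permutation to the output.
\end{definition}

Fix $d\geq2$ districts of sizes $k_1,\dots,k_d\geq1$, and let $n=k_1+\dots+k_d$. A \emph{two-stage system} consists of district rules $g_i:\R^{k_i}\to\R$ and a legislative rule $h:\R^d\to\R$. Think of district $i$ as having $k_i$ addresses. A map assigns the $n$ voters to the $n$ addresses. If $p_j$ is the preference of the voter at address $j$, the social preference is
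\[
F(p_1,\dots,p_n)=h\bigl(g_1(p_1,\dots,p_{k_1}),\dots,g_d(p_{n-k_d+1},\dots,p_n)\bigr).
\]

\begin{definition}
Gerrymander-proofness. The social preference does not depend on the map. That is, $F$ is symmetric in its $n$ arguments.
\end{definition}

For anonymous district rules, this says exactly that the outcome does not depend on how voters are divided into districts of the given sizes. The legislative rule may weight the districts in any way.

\begin{restatable}{theorem}{thmord}\label{thm.ord}
Suppose $|X|\geq4$ and some district has size $k\geq2$, where $k\leq n/2$ or $k$ is a prime power. No two-stage system of weakly Paretian and neutral rules is gerrymander-proof.
\end{restatable}

The size condition holds whenever two districts have more than one voter, since the smaller of them has at most $n/2$. Some condition is needed: if every district is a single voter, the Borda count is gerrymander-proof. The only case we leave open is that of a single district containing a majority of the voters, of a size that is not a prime power, with every other voter forming a district alone.

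To compare with \citet{mori}, let $I$ be a set of individuals. A \emph{social welfare function} $f$ assigns a weak order to each profile of each nonempty finite subset of $I$. It is \emph{anonymous} if its value depends only on the multiset of preferences. It is \emph{representatively consistent} if, for every partition of the voters, its value is unchanged when each voter's preference is replaced by the value of $f$ on her block. If $f$ has both properties and $|I|\geq3$, then $g_1(p,q)=f(p,q)$, $g_2(p)=f(p)$, and $h(p,q)=f(p,p,q)$ form a gerrymander-proof system with sizes $2$ and $1$. This gives the following corollary, which Mori proves for countably infinite $I$.

\begin{corollary}\label{cor.three}
If $|I|\geq3$ and $|X|\geq4$, then representative consistency, weak Pareto, anonymity, and neutrality are incompatible.
\end{corollary}

With two individuals, representative consistency follows from unanimity, so three is the least possible number.

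Four alternatives are also needed. Mori's \emph{top rank priority rule} puts first every alternative that some voter puts first, deletes these alternatives, and repeats. The \emph{bottom rank priority rule} works upward from the bottom. When $|X|\leq3$, each is weakly Paretian and neutral and is the meet operation of a semilattice on $\R$ \citep[Lemma 3 and Proposition 1]{mori}. Using one of them at both stages gives a gerrymander-proof system for any district sizes. Mori's characterization of these rules also extends to finite populations.

\begin{restatable}{proposition}{proprank}\label{prop.rank}
If $|I|\geq3$ and $|X|\leq3$, then the rank priority rules are the only social welfare functions satisfying the four axioms of Corollary \ref{cor.three}.
\end{restatable}

Fixed district sizes admit other solutions. Let $X=\{x,y\}$, and code $x\succ y$, $x\sim y$, and $y\succ x$ as $1$, $0$, and $-1$. If $d$ and all $k_i$ are odd, then multiplying the inputs at both stages is weakly Paretian, neutral, and gerrymander-proof. The proof of Theorem \ref{thm.ord} has to exclude rules that use such parity counts on part of the domain.

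When districts are of equal size, the axioms need only be imposed on the system as a whole.

\begin{restatable}{proposition}{propequal}\label{prop.equal}
Suppose $4\leq|X|<\infty$ and all districts have the same size $k\geq2$. Whatever the rules $g_1,\dots,g_d,h$, the function $F$ cannot be symmetric, weakly Paretian, and neutral.
\end{restatable}

Since the district rules here are arbitrary, the obstacle is informational. To compute such an $F$, a district must be able to send more distinct messages than there are preferences.

\section{Expected Utility Preferences}\label{sec.eu}

An expected utility preference can carry infinitely many messages, so one might hope that it is a rich enough summary of a district. It is not.

Let $\V$ be the set of preferences over finitely supported lotteries on $X$ that have an expected utility representation. Rules, two-stage systems, and the three axioms are defined as before, with $\V$ in place of $\R$ and with weak Pareto applied to all pairs of lotteries.

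\begin{restatable}{theorem}{thmeu}\label{thm.eu}
Suppose $|X|\geq3$ and some district has size $k$ with $2\leq k\leq n/2$. No two-stage system of weakly Paretian and neutral rules on $\V$ is gerrymander-proof.
\end{restatable}

Again the size condition holds whenever two districts have more than one voter. The proof of \citet[Theorem 2]{mori} uses districts of sizes $2$ and $1$, a case that Theorem \ref{thm.eu} does not cover. The bound on $X$ is tight, because $\V$ can be identified with $\R$ when $|X|=2$.

\section{Independence of Axioms}\label{sec.ind}

The first three examples work in both settings and for all district sizes.

\textbf{Gerrymander-proofness.} Let every rule return its first input. These rules are weakly Paretian and neutral.

\textbf{Weak Pareto.} Let every rule return $\sim^*$. The system is neutral and gerrymander-proof.

\textbf{Neutrality.} Fix a linear order on the set of preferences, and let every rule return the greatest of its inputs, as in Mori's total priority rule. The system is weakly Paretian and gerrymander-proof.

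\textbf{Anonymity.} Corollary \ref{cor.three} needs anonymity only on the subsets of some three individuals, since $f$ can be restricted to them. Anonymity between two individuals is not enough. Let $X$ be finite and $I\subseteq\{1,2,\dots\}$. Let $f$ return the Borda ranking of individuals $1$ and $2$ when both are present, and otherwise the preference of the lowest-numbered individual present. This function is weakly Paretian, neutral, and symmetric between $1$ and $2$. It is representatively consistent: if $1$ and $2$ share a block they both receive their Borda ranking, and otherwise each dictates in her own block. In particular, dropping anonymity does not force a dictatorship.

\appendix

\section{Proofs of Results in Section \ref{sec.ord}}

We write multisets as products, so $a^2bC$ consists of two copies of $a$, one copy of $b$, and the multiset $C$. The transposition of $x$ and $y$ is $(x\,y)$, and $\tp(p)$ is the top indifference class of $p$. A rule is \emph{unanimous} if it returns $p$ whenever all its inputs are $p$.

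\subsection{Remarks and Lemmas}

\begin{remark}
If every input is indifferent between $x$ and $y$, then $(x\,y)$ fixes the profile, so a neutral rule is also indifferent between them. Hence weakly Paretian and neutral rules on $\R$ are unanimous.
\end{remark}

\begin{definition}
Let $2\leq k<n$. A \emph{compressible pair} on a set $S$ consists of unanimous maps $F:S^n\to S$ and $g:S^k\to S$ such that $F$ is symmetric and
\[
F(a_1\cdots a_k\,C)=F\bigl(g(a_1,\dots,a_k)^k\,C\bigr)
\]
for all $a_1,\dots,a_k\in S$ and all multisets $C$ of size $n-k$.
\end{definition}

In a gerrymander-proof system of unanimous rules, $F$ and the rule of any district of size $k\geq2$ form a compressible pair: place $a_1,\dots,a_k$ in that district. If the rules are weakly Paretian and neutral, then so is $F$. Reversing all input and output preferences gives another pair with these properties.

For multisets of any common size, possibly larger than $n$, write $A\approx B$ if $B$ is obtained from $A$ by finitely many exchanges of a submultiset $a_1\cdots a_k$ with $g(a_1,\dots,a_k)^k$, in either direction. This equivalence relation is compatible with products, and $F$ is constant on each class of size-$n$ multisets. Every multiset of size $k^e$ is equivalent to some $c^{k^e}$, where $c$ is obtained by applying $g$ repeatedly. The first lemma says that $c$ is unique, even when $k^e$ exceeds $n$.

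\begin{lemma}\label{lem.roots}
Let $(F,g)$ be a compressible pair on a finite set $S$, where $k\leq n/2$ or $k$ is a prime power. If $a^{k^e}\approx c^{k^e}$ for some $e\geq1$, then $a=c$.
\end{lemma}

\begin{proof}
Let $s=|S|$. Regard the elements of $S$ as variables, and let $P_j$ be the space of homogeneous complex polynomials of degree $j$ in them. Monomials are multisets, so $F$ extends to a linear map $\widehat F:P_n\to\C^S$ that sends $A$ to the basis vector indexed by $F(A)$. For $0\leq j\leq n$, let
\[
V_j=P_j\big/\{u\in P_j:\widehat F(uP_{n-j})=0\}.
\]
Multiplication $V_i\times V_j\to V_{i+j}$ is well defined for $i+j\leq n$, and $u\in V_j$ is zero if $uV_{n-j}=0$. Unanimity gives $\dim V_n=s$. Compressibility shows that the powers $c^k$ span $V_k$, so $\dim V_k\leq s$.

Let $q=k$ if $k$ is a prime power, and otherwise let $q$ be a prime divisor of $k$. Let $\varrho$ be the prime dividing $q$, and let $t=k/q$.

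\emph{Step 1: $V_k=\lambda V_{k-t}$ for some $\lambda=\sum_a\mu_aa^t$.}

For $\mu\in\C^S$, expand $(\sum_a\mu_aa^t)^q$ and replace each monomial that is not a pure power by an equivalent pure power. In $V_k$ this gives
\begin{equation}\label{eq.frob}
\Bigl(\sum_a\mu_aa^t\Bigr)^q=\sum_cQ_c(\mu)\,c^k,
\end{equation}
where the $Q_c$ are polynomials with integer coefficients. The mixed multinomial coefficients are divisible by $\varrho$, so $Q_c\equiv\mu_c^q\pmod\varrho$.

The $Q_c$ are algebraically independent over $\mathbb Q$. Indeed, a relation with coprime integer coefficients would reduce modulo $\varrho$ to a nonzero relation among the $\mu_c^q$. By the Jacobian criterion, the matrix $(\partial Q_c/\partial\mu_a)$ is invertible at some $\mu$. Define $\lambda$ using this $\mu$. Differentiating \eqref{eq.frob} gives
\[
q\lambda^{q-1}a^t=\sum_c\frac{\partial Q_c}{\partial\mu_a}\,c^k\qquad(a\in S).
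\]
Inverting the matrix shows that every $c^k$ lies in $\lambda^{q-1}V_t\subseteq\lambda V_{k-t}$.

\emph{Step 2: $V_k=\ell V_{k-1}$ for some $\ell=\sum_a\ell_aa$.}

If $t=1$, take $\ell=\lambda$. Otherwise $t\geq2$ and $n\geq2k$. Step 1 gives $V_j=\lambda V_{j-t}$ for $k\leq j\leq n$. Multiplication by $\lambda$ is also injective on $V_j$ for $j\leq n-k$, since $\lambda u=0$ implies $uV_{n-j}=u\lambda V_{n-j-t}=0$. So $\lambda:V_j\to V_{j+t}$ is bijective for $k-t\leq j<k$.

On $W=V_{k-t}\oplus\dots\oplus V_{k-1}$, let $T_a$ be multiplication by $a$, followed on the last summand by $\lambda^{-1}:V_k\to V_{k-t}$. Take $u\in V_j\subseteq W$ and $i\leq t$. If $j+i<k$, then $T_{a_1}\cdots T_{a_i}u=a_1\cdots a_iu$. Otherwise it is the unique $v\in V_{j+i-t}$ with $\lambda v=a_1\cdots a_iu$. The case $i=2$ shows that the $T_a$ commute, and the case $i=t$ shows that $\sum_a\mu_aT_a^t$ is the identity.

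Triangularize the $T_a$ simultaneously. By this identity, at each diagonal position some $T_a$ has a nonzero entry. So $\sum_a\ell_aT_a$ is invertible for suitable $\ell_a$. This operator shifts the summands of $W$ cyclically, so it maps $V_{k-1}$ onto $V_{k-t}$. That is, $\ell V_{k-1}=V_k$.

\emph{Step 3: extension to all degrees.}

By Step 2, $V_{j+1}=\ell V_j$ for $k\leq j<n$. Thus $s=\dim V_n\leq\dots\leq\dim V_k\leq s$, and $\ell:V_k\to V_{k+1}$ is bijective. Define operators $M_a$ on $V_k$ by $\ell M_au=au$. Then $\sum_a\ell_aM_a$ is the identity, and $M_a(\ell v)=av$ for $v\in V_{k-1}$. Hence $\ell M_bM_a(\ell v)=abv$. Since $V_k=\ell V_{k-1}$, the $M_a$ commute.

Let $\mathcal B$ be the algebra they generate, and write $M_A=\prod_{a\in A}M_a$. If $|A|=k$, then $M_A(\ell^k)=A$ in $V_k$. So $\ell^k$ is a cyclic vector for the commutative algebra $\mathcal B$, and evaluation at $\ell^k$ is a linear isomorphism $\mathcal B\to V_k$. Therefore $\dim\mathcal B=s$, the $M_A$ with $|A|=k$ span $\mathcal B$, and $M_{a_1}\cdots M_{a_k}=M_{g(a_1,\dots,a_k)}^k$. In particular, $A\approx B$ implies $M_A=M_B$.

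Multiplying by powers of $\sum_a\ell_aM_a$ shows that the $M_A$ with $|A|=k^e$ also span $\mathcal B$. Each of them equals $M_c^{k^e}$ for some $c\in S$. The $s$ operators $M_c^{k^e}$ thus span a space of dimension $s$, so they are distinct.
\end{proof}

Under the assumptions of Lemma \ref{lem.roots}, $g$ is symmetric, and $g(A)$ is the unique $c$ with $A\approx c^k$. We use the following terms.
\begin{itemize}
\item A set $T\subseteq S$ is \emph{closed} if $g(T^k)\subseteq T$.
\item An element $c$ \emph{absorbs} $a$, written $a\ab c$, if $g(ac^{k-1})=c$.
\item We write $a\to c$ if $a$ divides a power of $c$, that is, if $aB\approx c^N$ for some $B$ and $N$.
\item The \emph{kernel} of a closed set $T$ is $K(T)=\{c\in T:a\to c\text{ for all }a\in T\}$.
\end{itemize}

\begin{lemma}\label{lem.structure}
Make the assumptions of Lemma \ref{lem.roots}. Let $T$ be nonempty and closed, and let $K=K(T)$.
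\begin{enumerate}
\item[(i)] The relation $\ab$ is a partial order, and $\{a:a\ab c\}$ is closed for every $c$. If $a\ab c$, then $a^ic^j\approx c^{i+j}$ whenever $j\geq1$ and $i+j\geq k$.
\item[(ii)] The relation $\to$ is reflexive and transitive, and $g(A)\to c$ if and only if $a\to c$ for every $a$ in $A$.
\item[(iii)] $K$ is nonempty, and $c\in K$, $c\to c'\in T$ imply $c'\in K$. For every multiset $B$ over $T$ of size $k-1$, the map $c\mapsto g(cB)$ permutes $K$. Each $a\in T$ is absorbed by exactly one element $\pi_T(a)$ of $K$. If a closed set $T'\subseteq T$ meets $K$, then $K(T')=K\cap T'$ and $\pi_{T'}$ agrees with $\pi_T$ on $T'$.
\item[(iv)] $K$ has the structure of an abelian group of order prime to $k$ and $n$, with any prescribed element as zero, in which multisets of the same size at least $k$ and the same sum are equivalent. For a multiset $A$ over $K$ of size $n$, $F(A)$ is the sum of $A$ divided by $n$.
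\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $ac^N\approx c^{N+1}$ for some $N$. For $i<k$ and a large power $L$ of $k$, repeated use of this relation gives $(a^ic^{k-i})^L\approx c^{kL}$. By Lemma \ref{lem.roots}, $g(a^ic^{k-i})=c$. Thus
\begin{equation}\label{eq.abs}
a\ab c\iff ac^N\approx c^{N+1}\text{ for some }N,
\end{equation}
and the last claim of (i) follows by converting $k$ entries at a time. If $a\ab c\ab a$, then $c=g(a^{k-1}c)=a$. If $a\ab b\ab c$, then $ac^k\approx ab^{k-1}c\approx b^kc\approx c^{k+1}$, so $a\ab c$. If $c$ absorbs every entry of $A$, then $(g(A)c^{k-1})^k\approx Ac^{k(k-1)}\approx c^{k^2}$, so $g(A)\ab c$ by Lemma \ref{lem.roots}.

(ii) A product of divisors of powers of $c$ divides a power of $c$. Both claims follow from this and $A\approx g(A)^k$.

(iii) Take a multiset over $T$ that contains every element of $T$ and whose size is a power of $k$. It is equivalent to a power of some $c\in T$, and $c\in K$. The second claim is transitivity of $\to$.

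Next, for $c,c'\in K$ and any multiset $B$ over $T$,
\begin{equation}\label{eq.cancel}
cB\approx c'B\implies c=c'.
\end{equation}
Indeed, $B$ divides a power of $c'$, so $cc'^N\approx c'^{N+1}$ for some $N$. Then $c\ab c'$ by \eqref{eq.abs}, and symmetrically $c'\ab c$. For $|B|=k-1$, the map $c\mapsto g(cB)$ sends $K$ into $K$ because $c\to g(cB)$. It is injective by \eqref{eq.cancel}, so it permutes $K$.

Given $a\in T$, fix $o\in K$. Since $g(ao^{k-1})\in K$, some $c\in K$ satisfies $co^{k-1}\approx ao^{k-1}$. As $o^{k-1}$ divides a power of $c$, \eqref{eq.abs} gives $a\ab c$. If also $a\ab c'\in K$, then $cB\approx aB\approx c'B$ for $B=(cc')^{k-1}$, so $c=c'$.

Finally, if $c\in K\cap T'$, then $c\to c'$ for every $c'\in K(T')$. So $K(T')\subseteq K$. The inclusion $K\cap T'\subseteq K(T')$ is immediate, and the claim about $\pi_{T'}$ follows from uniqueness.

(iv) Fix $o\in K$. For $a,b\in K$, let $a+b$ be the unique $c\in K$ with $co^{k-1}\approx abo^{k-2}$. For every bracketing of the sum,
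\[
a_1\cdots a_j\,o^k\approx(a_1+\dots+a_j)\,o^{k+j-1},
\]
so addition is associative by \eqref{eq.cancel}. It is commutative and cancellative with zero $o$, so $K$ is an abelian group. The same display shows that the sum of a size-$k$ multiset $A$ is $k\cdot g(A)$. Multiplication by $k$ is therefore onto, hence bijective, and size-$k$ multisets with equal sums are equivalent.

For larger multisets $A$ and $A'$ with equal sums, replace $k$ entries of $A$ by $k$ entries with the same sum that include some entry of $A'$. Remove this common entry and use induction. Lastly, $nc=nc'$ implies $c^n\approx c'^n$, so $c=F(c^n)=F(c'^n)=c'$. Thus multiplication by $n$ is bijective, and the formula for $F$ follows.
\end{proof}

\begin{remark}
If $g$ is neutral, then permutations of the alternatives preserve $\approx$, and hence commute with taking kernels and with the maps $\pi_T$. So if a group of permutations preserves $T$ and fixes exactly one element $p\in T$, then $\pi_T(p)=p$ and $p\in K(T)$.
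\end{remark}

\begin{lemma}\label{lem.tops}
Suppose $3\leq|X|<\infty$. Let $(F,g)$ be a compressible pair on $\R$, where $k\leq n/2$ or $k$ is a prime power, and let $g$ be weakly Paretian and neutral. Then either $\tp(g(A))=\bigcup_{p\in A}\tp(p)$ for every $A$, or the same identity holds for bottom classes for every $A$.
\end{lemma}

\begin{proof}
\emph{Step 1: three neighboring linear orders.}

Let $x,y,z$ occupy three consecutive positions, with the other alternatives in a fixed strict order around them. Consider
\[
p_0=\pf{x\\y\\z},\quad p_1=\pf{x\\y,z},\quad p_2=\pf{x\\z\\y},\quad p_3=\pf{x,z\\y},\quad p_4=\pf{z\\x\\y}.
\]
By weak Pareto, the sets $L=\{p_0,p_1,p_2\}$, $L'=\{p_2,p_3,p_4\}$, and $L\cup L'$ are closed. Let $T$ be the smallest closed set containing $p_0,p_2,p_4$, and let $K=K(T)$. We show that $K$ is a singleton.

The transposition $(y\,z)$ preserves $T\cap L$ and hence its kernel, which is $K\cap L$ if that set is nonempty. So $p_0\in K$ if and only if $p_2\in K$. Using $(x\,z)$, likewise $p_4\in K$ if and only if $p_2\in K$.

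Suppose all three lie in $K$, and let $c=g(p_0p_2^{k-2}p_4)$. The map $p\mapsto g(p\,p_2^{k-2}p_4)$ permutes $K$ and sends $K\cap L'$ into itself, hence onto itself. Since $p_0\notin L'$, we get $c\notin L'$. The map $p\mapsto g(p_0p_2^{k-2}p)$ similarly gives $c\notin L$. This is impossible, so $K\subseteq\{p_1,p_3\}$.

If $p_1\in K$, then $\pi_T(p_2)=\pi_{T\cap L}(p_2)=p_1$. If $p_3\in K$, then similarly $\pi_T(p_2)=p_3$. So $K$ has one element, which absorbs $p_0$, $p_2$, and $p_4$.

\emph{Step 2: the linear orders generate $\sim^*$.}

Let $\Lambda$ be the smallest closed set containing all linear orders. Two linear orders that differ by an adjacent swap can be labeled as $p_0,p_2$ or as $p_2,p_4$. By Step 1, they are absorbed by a common element of $\Lambda$, so $\pi_\Lambda$ takes the same value on them. Hence $\pi_\Lambda$ is constant on linear orders. Its value is fixed by every permutation, so it is $\sim^*$. Thus ${\sim^*}\in\Lambda$, and $\sim^*$ absorbs every linear order.

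\emph{Step 3: the sets $U_{xy}$.}

The set $D_{xy}$ of weak orders with $x\succ y$ is closed. Choose $c\in K(D_{xy})$ and let $U_{xy}=\{p\in\R:p\to c\}$. This set does not depend on the choice of $c$. It contains $D_{xy}$ and is closed.

We claim that $U_{xy}$ omits some linear order. Otherwise ${\sim^*}\to c$ by Step 2. The preceding remark gives ${\sim^*}\in K(\R)$, so $c\in K(\R)$. By Lemma \ref{lem.structure}(iii), $\pi_\R$ then maps $D_{xy}$ into itself. But $\pi_\R$ sends every linear order to $\sim^*$, a contradiction.

Fix a third alternative $z$. Since $c$ has $x\succ y$, it has $z\succ y$ or $x\succ z$. Suppose it has $z\succ y$. Then $c\in D_{zy}$, so $U_{xy}\subseteq U_{zy}$. These sets have the same size by neutrality, so they are equal. By neutrality again, $U_{xy}=U_{zy}$ for all distinct $x,y,z$. Call this set $U_y$. It contains every $p$ with $y\notin\tp(p)$.

\emph{Step 4: $U_y=\{p:y\notin\tp(p)\}$.}

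Suppose $p\in U_y$ and $y\in\tp(p)$. For $v\in\tp(p)$, the transposition $(v\,y)$ fixes $p$, so $p\in U_v$. For $v\notin\tp(p)$, we already know that $p\in U_v$. Thus $p\in W:=\bigcap_vU_v$.

The weak orders that contain all strict comparisons of $p$ form a closed set. Its only member fixed by every permutation that fixes $p$ is $p$ itself, so $p$ lies in its kernel. Hence $p'\to p$ for a linear order $p'$ refining $p$, and $p'\in W$. Since $W$ is invariant under permutations, it contains all linear orders. This contradicts Step 3.

By Lemma \ref{lem.structure}(ii), $g(A)\in U_y$ if and only if every entry of $A$ lies in $U_y$. This is the identity for top classes. If instead $c$ has $x\succ z$ in Step 3, the reversed argument gives the identity for bottom classes.
\end{proof}

\subsection{Proof of Theorem \ref{thm.ord}}

\thmord*

\begin{proof}
We show that there is no compressible pair $(F,g)$ of weakly Paretian and neutral rules on $\R$ with such $k$ and $n$.

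\emph{Step 1: four alternatives.} Fix distinct $w,x,y,z$. Consider the weak orders that rank these four strictly above all other alternatives and are indifferent among the others. Both rules preserve this set, by weak Pareto and the first remark. So we may assume that $X=\{w,x,y,z\}$. By Lemma \ref{lem.tops} and reversal, we may also assume that $g$ takes unions of top classes.

\emph{Step 2: two absorptions.} The weak orders with $w$ alone on top are preserved by both rules and form a copy of the weak orders on $\{x,y,z\}$. By Lemma \ref{lem.tops}, on this copy $g$ takes unions of top classes or unions of bottom classes. In these two cases, respectively, let
\[
a=\pf{w\\x\\z\\y},\quad m=\pf{w\\x,y\\z}\qquad\text{or}\qquad a=\pf{w\\z\\y\\x},\quad m=\pf{w\\y\\x,z}.
\]
In either case $g(am^{k-1})=m$, so $a\ab m$. Also, $a$ has $z\succ y$ while $m$ has $y\succ z$. Let
\[
t=\pf{w,x\\y\\z},\qquad t'=\pf{w,x\\z\\y}.
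\]
The preference $g(mt^{k-1})$ has top class $\{w,x\}$, and it has $y\succ z$ by weak Pareto. So $m\ab t$, and by transitivity $a\ab t$.

\emph{Step 3: contradiction.} Let $a'$ be the image of $a$ under $(w\,x)$. This transposition fixes $t$, so $a'\ab t$. The preference $g(a^{k-1}a')$ has top class $\{w,x\}$ and has $z\succ y$, so it is $t'$. The preferences absorbed by $t$ form a closed set, so $t'\ab t$. Applying $(y\,z)$ gives $t\ab t'$. This contradicts antisymmetry.
\end{proof}

\subsection{Proof of Proposition \ref{prop.rank}}

\proprank*

\begin{proof}
The rank priority rules satisfy the axioms by the results of Mori quoted in Section \ref{sec.ord}. Conversely, let $f$ satisfy the axioms, and assume $|X|\geq2$. Its restrictions $F$ and $g$ to three and two individuals form a compressible pair.

Let $E=\{p,p',p^\circ\}$, where $p$ and $p'$ are linear orders that differ by one adjacent swap and $p^\circ$ ties the swapped pair. This set is closed. The swap preserves it and fixes only $p^\circ$, so $K(E)$ is $\{p^\circ\}$ or $E$. By Lemma \ref{lem.structure}(iv), $|K(E)|$ is prime to $3$. So $p^\circ$ absorbs $p$ and $p'$. Also $g(p,p')=p^\circ$ by anonymity and neutrality. This determines $g$ when $|X|=2$.

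When $|X|=3$, we may assume by Lemma \ref{lem.tops} and reversal that $g$ takes unions of top classes. If the union has at least two elements, it determines the outcome. Otherwise both inputs lie in one set $E$ as above. So $g$ is the top rank priority rule for two individuals, which is a semilattice meet.

By representative consistency, replacing any two preferences in a profile by their meet does not change $f$. Finitely many such replacements give every individual the meet of the whole profile. By unanimity, $f$ returns this meet.
\end{proof}

\subsection{Proof of Proposition \ref{prop.equal}}

\propequal*

\begin{proof}
Suppose $F$ has the three properties. Call size-$k$ multisets $A$ and $B$ \emph{interchangeable} if $F(AC)=F(BC)$ for all $C$. There are at most $|\R|$ classes, because $g_1$ takes at most $|\R|$ values. If $A$ is interchangeable with $c^k$, then $c=F(c^n)=F(A^d)$. So the $|\R|$ multisets $c^k$ lie in different classes, and every $A$ is interchangeable with $g(A)^k$, where $g(A):=F(A^d)$. Then $(F,g)$ is a compressible pair of weakly Paretian and neutral rules with $k\leq n/2$. The proof of Theorem \ref{thm.ord} excludes this.
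\end{proof}

\section{Proofs of Results in Section \ref{sec.eu}}

\subsection{Remarks and Lemmas}

Call $p_1,\dots,p_j\in\V$ \emph{pointed} if no convex combination of their utility indices is constant. In that case, let $[p_1,\dots,p_j]$ be the set of preferences represented by nonzero nonnegative combinations of these indices. This cone does not contain $\sim^*$. We use the following form of Harsanyi's theorem.

\begin{lemma}[\citealp{weymark,dmm}]\label{lem.cone}
If $p_1,\dots,p_j$ are pointed, then a weakly Paretian rule maps them into $[p_1,\dots,p_j]$.
\end{lemma}

The cited result, also stated as Lemma 4 of \citet{mori}, says that $\eta u_0=\sum_i\lambda_iu_i+\mu$. Here $u_0$ is the social utility index, $\eta\geq0$, $\mu\in\mathbb R$, and the $\lambda_i\geq0$ are not all zero. Pointedness forces $\eta>0$.

\begin{remark}
A preference in $\V$ is fixed by $(x\,y)$ exactly when it is indifferent between $x$ and $y$. A weakly Paretian and neutral rule on $\V$ is unanimous, by neutrality at $\sim^*$ and by Lemma \ref{lem.cone} elsewhere.
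\end{remark}

\subsection{Proof of Theorem \ref{thm.eu}}

\thmeu*

\begin{proof}
Suppose $(F,g)$ is a compressible pair of weakly Paretian and neutral rules on $\V$, with $r:=n-k\geq k$. Fix distinct $x,y,z$. Let $a,a',a''$ have the indicator utility indices $\mathbf 1_x,\mathbf 1_y,\mathbf 1_z$, and let $b,b',b''$ be their reversals. Let $m$ and $m'$ have indices $\mathbf 1_x+\mathbf 1_y$ and $\mathbf 1_x+\mathbf 1_z$, and write $o$ for $\sim^*$. For $1\leq l<k$, let $c_l$ be the value of $g$ at $k-l$ copies of $a$ followed by $l$ copies of $a'$. Then $c_l\in[a,a']$ and $c_l^k\approx a^{k-l}a'^l$.

The set $E=\{a,b,o\}$ consists of the preferences that are indifferent on $X\setminus\{x\}$. By neutrality, both rules preserve it, so Lemmas \ref{lem.roots} and \ref{lem.structure} apply with $S=E$. Relations in $E$ carry over by neutrality to $\{a',b',o\}$ and $\{a'',b'',o\}$. Reversal lets us exchange the roles of $a$ and $b$. We exclude each possible structure on $E$.

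\emph{Step 1: the following relations cannot both hold:}
\begin{equation}\label{eq.H}
a^{k-1}a'\approx m^k,\qquad a^{n-2}a'\approx aa'^{n-2}.
\end{equation}

Let $A=a^{n-2}a'a''$. The transposition $(y\,z)$ fixes $A$. By the second relation, $(x\,y)$ sends $A$ to an equivalent multiset. So $F(A)$ is indifferent among $x$, $y$, and $z$. By the first relation and its image under $(y\,z)$, we have $A\approx m^km'^ka^{n-2k}$. Each of $m,m',a$ strictly prefers $x$ to the even lottery between $y$ and $z$. This contradicts weak Pareto.

\emph{Step 2: $o\in K(E)$.}

Otherwise we may assume that $a$ absorbs $o$. Then $a'$ does too. For $i\geq k$ and $j\geq1$,
\[
a^ia'^j\approx ao^{i-1}a'^j\approx aa'^{i+j-1},
\]
and the same holds with $a$ and $a'$ exchanged. This gives the second relation in \eqref{eq.H}. It also shows that $a^{n-1}a'$, $aa'^{n-1}$, and $a^{k-1}a'^{r+1}$ are equivalent. Their common value under $F$ lies in $[a,a']$ and is fixed by $(x\,y)$, so it is $m$. Hence $m=F(c_1^ka^r)\in[a,c_1]$ and $m=F(c_1^ka'^r)\in[c_1,a']$. So $c_1=m$, contradicting Step 1.

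\emph{Step 3: $K(E)=\{o\}$.}

Otherwise we may assume $a\in K(E)$. Use Lemma \ref{lem.structure}(iv) with $o$ as zero.

Suppose $K(E)=\{o,a\}$. Then $n$ is odd and $a^{n-1}\approx o^{n-1}$. So also $a'^{n-1}\approx o^{n-1}$, and $F(a'^{n-1}b)=F(o^{n-1}b)$. The left side lies in $[a',b]$, which contains neither $o$ nor $a$. The right side lies in $K(E)$, since $g(o^{k-1}b)\in K(E)$. This is a contradiction.

Suppose $K(E)=E$. Then $3$ divides neither $k$ nor $n$. We claim that for $i+j=n$,
\begin{equation}\label{eq.three}
F(a^ia'^j)=a'\ \text{ if }3\mid i,\qquad F(a^ia'^j)=a\ \text{ if }3\mid j.
\end{equation}
By symmetry, assume $3\mid i$. If $i\geq k$, then $a^ia'^j\approx o^ia'^j$. If $i<k$, then $j>k$. Choosing $j_0\in\{1,2\}$ congruent to $j$ modulo $3$, we get
\[
a^ia'^j\approx a^io^{j-j_0}a'^{j_0}\approx o^{n-j_0}a'^{j_0}.
\]
In both cases, averaging in the group $\{o,a',b'\}$ gives $a'$. This proves \eqref{eq.three}.

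Choose $l,\nu\in\{1,2\}$ with $l\equiv-k$ and $\nu l\equiv n\pmod3$. Then $l<k$ and $\nu k\leq n$. The multiset $c_l^{\nu k}a^{n-\nu k}$ is equivalent to one with $n-\nu l$ copies of $a$ and the rest $a'$. By \eqref{eq.three} its value is $a'$, so $a'\in[a,c_l]$ and $c_l=a'$. The multiset $c_l^{\nu k}a'^{n-\nu k}$ is equivalent to one with $\nu(k-l)\equiv n\pmod 3$ copies of $a$ and the rest $a'$. Its value is $a$, so $c_l=a$, a contradiction.

\emph{Step 4: $\{a,b\}$ is closed.}

By Step 3, $o$ absorbs $a,b,a',b'$. Suppose $g(A)=o$ for a multiset $A$ over $\{a,b\}$. If $B$ is any size-$k$ multiset over $\{a,b\}$ containing both, then $o\to g(B)$ by Lemma \ref{lem.structure}(ii). So $g(B)\in K(E)$, that is, $g(B)=o$. Therefore
\[
c_1^kb^r\approx a^{k-1}b^ra'\approx o^{n-1}a'\approx o^n,\qquad
c_1^kb'^r\approx a^{k-1}a'b'^r\approx a^{k-1}o^{r+1}\approx o^n.
\]
By Lemma \ref{lem.cone}, neither $c_1,b$ nor $c_1,b'$ is pointed. So $c_1=a$ and $c_1=a'$, a contradiction.

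\emph{Step 5: $K(\{a,b\})$ is a singleton.}

Otherwise it is a group of order two, and $k$ and $n$ are odd. Let $q\notin E$, and let $l\leq k$ be odd. Then $a^{n-l}\approx b^{n-l}$, so $F(a^{n-l}q^l)\in[a,q]\cap[q,b]=\{q\}$. If $c\in[a,q]$ is a value of $g$ at $a^{k-l}q^l$, then $q=F(c^ka^r)\in[a,c]$, so $c=q$. Thus
\begin{equation}\label{eq.parity}
F(a^{n-l}q^l)=q,\qquad a^{k-l}q^l\approx q^k.
\end{equation}
The same holds with $a'$ or $b''$ in place of $a$, for $q$ outside the corresponding copy of $E$.

The preferences $a,a',b''$ are pointed, and $a$ and $a'$ are extreme rays of $[a,a',b'']$. Indeed, $b''=m$ if $|X|=3$, and otherwise the three indices are linearly independent modulo constants. Let $c=g(a,a',b'',\dots,b'')\in[a,a',b'']$. By \eqref{eq.parity},
\[
F(c^ka'b''^{\,r-1})=F(aa'^2b''^{\,n-3})=F(ab''^{\,n-1})=a.
\]
So $a\in[c,a',b'']$, which forces $c=a$ by extremality. The same argument applied to $c^kab''^{\,r-1}$ gives $c=a'$, a contradiction.

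\emph{Step 6: contradiction.}

By Step 5 and reversal, we may assume that $a$ absorbs $b$. Fix $q\notin E$, and order the half-circle $[a,q]\cup[q,b]$ from $a$ to $b$. For $1\leq j\leq k$, let $f_j=F(a^{n-j}q^j)\in[a,q]$. For $1\leq l<k$, let $e_l$ be any preference in $[a,q]$ with $e_l^k\approx a^{k-l}q^l$. Lemma \ref{lem.cone} gives
\[
f_l=F(e_l^ka^r)\leq e_l,\qquad f_{l+1}=F(e_l^ke_1^ka^{n-2k})\leq\max\{e_l,e_1\}.
\]
For $j\in\{l,l+1\}$, absorption gives $a^{n-j}\approx a^{k-l}b^{r+l-j}$. So
\[
f_j=F(e_l^kq^{j-l}b^{r+l-j})\geq e_l.
\]
This inequality is trivial if $e_l=a$, and otherwise follows from Lemma \ref{lem.cone} on $[e_l,b]$. Hence $f_l=e_l$ and $e_l\leq f_{l+1}\leq\max\{e_l,e_1\}$. By induction, all the $f_j$ and all the $e_l$ are equal.

First take $q=a'$. We may choose $e_1=c_1$, and we may choose $e_{k-1}$ to be the image of $c_1$ under $(x\,y)$. Both equal $f_1$, so $c_1=m$. Thus $a^{k-1}a'\approx m^k$ and $F(m^ka^r)=m$.

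Now take $q=m$. Then $e_{k-1}=f_k=F(m^ka^r)=m$, so $am^{k-1}\approx m^k$. It follows that
\[
a^{n-2}a'\approx m^ka^{r-1}\approx m^{n-1}.
\]
Applying $(x\,y)$ gives $aa'^{n-2}\approx m^{n-1}$. Both relations in \eqref{eq.H} therefore hold, contradicting Step 1.
\end{proof}

\end{document}
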